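\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{definition}{Definition}
\newtheorem*{notation}{Notation}
\newtheorem*{question}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MCG}{\mathcal{MCG}}
\newcommand{\TSG}{\mathrm{TSG}}
\newcommand{\PMod}{\mathrm{PMod}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\rel}{~\mathrm{rel}~}
\newcommand{\Sys}{\mathcal{S}}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\vcd}{vcd}

\title[Mapping classes that fix a spatial graph]
{Mapping classes of the 3-sphere that fix a spatial graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

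\begin{document}

\begin{abstract}
We show that the kernel of the map from the positive mapping class group of a graph in the 3-sphere, other than a knot, to its topological symmetry group is torsion free, and we compute its cohomological dimension. When no sphere splits the graph at a point, we determine the kernel up to isomorphism.
\end{abstract}

\maketitle

\begin{small}
\noindent\textbf{2020 Mathematics Subject Classification}: 57M15; 57K20, 20J05, 57S05

\noindent\textbf{Keywords}: spatial graph; mapping class group; topological symmetry group; cohomological dimension.
\end{small}

\section*{Introduction}

In this paper a {\it spatial graph} is a finite connected one-dimensional polyhedron $\Gamma\subset S^3$ without vertices of valency one. Two groups record its symmetries. The {\it mapping class group} $\MCG(S^3,\Gamma)$ consists of the isotopy classes of homeomorphisms of the pair, and is finitely presented by a theorem of Koda \cite{Kod15}. The {\it topological symmetry group} $\TSG(S^3,\Gamma)$ of Simon \cite{Sim86} (see also \cite{FNPT05}) is the finite quotient that remembers only how the oriented edges are permuted. With a subscript $+$ for homeomorphisms that preserve the orientation of $S^3$, we put
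\[
K(\Gamma)=\ker\bigl(\MCG_+(S^3,\Gamma)\to\TSG_+(S^3,\Gamma)\bigr).
\]

Let $\Gamma$ be different from a knot. Cho and Koda \cite[Theorem 2.5]{CK13} proved that $K(\Gamma)$ is trivial exactly when the exterior of $\Gamma$ is atoroidal and $\Gamma$ has none of three kinds of decomposing spheres, called types I, II and III. In all other cases the group is infinite. This raises the next question.

\begin{question}
What is the group $K(\Gamma)$ when it is not trivial, and how large is it?
\end{question}

If $\Gamma$ has no type I sphere, for instance if it has no cut point, Theorem \ref{thm:product} gives an isomorphism
\[
K(\Gamma)\cong\Z^a\times\prod_j\PMod_{n_j}\times\prod_i G(J_i).
\]
Here $\PMod_n$ is the pure mapping class group of the $n$-punctured sphere, and $G(J)$ is the fundamental group of the space of long knots of type $J$, which was computed by Hatcher and Budney \cite{Bud10}. The integers $a,n_j$ and the knots $J_i$ are read off from the characteristic submanifold of the exterior.

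In general, type I spheres cut $\Gamma$ into blocks $\Gamma_1,\dots,\Gamma_b$. Theorem \ref{thm:dimension} states that $K(\Gamma)$ is always torsion free and that
\[
\cd K(\Gamma)=\vcd\MCG(S^3,\Gamma)=3(b-1)+\sum_{i=1}^b\nu(\Gamma_i),
\]
where $\nu(\Gamma_i)$ is an explicit count of pieces in the exterior of $\Gamma_i$. This number is also the largest rank of a free abelian subgroup. The theorem of Cho and Koda describes the case in which it is zero. For $b\geqslant2$ we obtain the dimension of $K(\Gamma)$, but not its isomorphism type. Finally, Theorem \ref{thm:plane} extends their result on orientation-reversing classes \cite[Theorem 3.2]{CK13} to all graphs with atoroidal exterior.

The closest earlier results concern general 3-manifolds. Building on Johannson \cite{Joh79}, McCullough \cite{McC91} proved that mapping class groups of irreducible sufficiently large 3-manifolds have finite virtual cohomological dimension, and he calculated it in many cases. Hatcher and McCullough \cite{HM97} described the groups relative to the boundary as iterated extensions. Theorem \ref{thm:product} uses their method, and its new content is that for a graph in $S^3$ the answer is a direct product, with no passage to a subgroup of finite index. For compressible boundary, the dimension of the handlebody group was found by Hirose \cite{Hir03}. Cutting along disks and forgetting marked points is the method of \cite{McC91,Kod15}. Related models were built by Giansiracusa \cite{Gia11} for handlebodies and by Boyd, Bregman and Steinebrunner \cite{BBS26} for connected sums, where they give upper bounds on dimension. We get an exact value by estimating each stabilizer together with its link (Lemma \ref{lem:estimate}), using an idea of Harer \cite{Har86}.

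\begin{notation}
We write $N(X)$ for a regular neighborhood of $X\subset S^3$, and $E(X)=S^3\setminus\Int N(X)$. The frontier of a submanifold $Y$ is $\Fr Y$. The symbols $\cd$ and $\vcd$ denote cohomological dimension and virtual cohomological dimension over $\Z$. The join of two complexes is $L*L'$, and $cL$ is the cone on $L$, a point if $L$ is empty.
\end{notation}

\section{Mapping class groups and exteriors}

On manifolds of dimension at most three we use diffeomorphisms. This does not change the homotopy types of the automorphism groups \cite{Hat83}.

\subsection{The kernel}

From now on $\Gamma$ is a spatial graph that is not a knot, and its vertices are its points of valency at least three. The exterior $E=E(\Gamma)$ is irreducible, and $\partial E$ is connected of genus at least two. We write $\partial E=A\cup B$, where $A$ has one annulus around each edge and $B$ has one planar surface around each vertex. Every simple closed curve in $B$ bounds a disk in $N(\Gamma)$.

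By Alexander's trick, $\MCG(S^3,\Gamma)\cong\MCG(E,A)$, see \cite[Lemma 2.2]{CK13} and \cite[Section 2]{Kod15}. Under this isomorphism $K(\Gamma)$ consists of the orientation-preserving classes that preserve each circle of $\partial A$. It is also the group $\MCG_+(S^3\rel\Gamma)$ \cite[Lemma 1.2]{CK13}.

A {\it type I sphere} for a spatial graph is a sphere that meets it in one point and has parts of it on both sides. Such a sphere exists for $\Gamma$ if and only if $B$ is compressible in $E$, and then the point can be taken to be a vertex, as in \cite{CK13}. A knot has no type I sphere.

\begin{lemma}\label{lem:planar}
Let $C$ be a finite union of disjoint non-contractible simple closed curves in a compact planar surface $S$. A homeomorphism of $(S,C)$ that preserves each circle of $\partial S$ preserves each component of $C$ and of $S\setminus C$.
\end{lemma}

\begin{proof}
In each component of $S$ the dual graph of $C$ is a tree. No region is a disk, so each leaf contains a circle of $\partial S$ and is fixed. An automorphism of a finite tree that fixes all leaves is trivial.
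\end{proof}

\subsection{Review on knot exteriors}

For a knot $J$ put $G(J)=\MCG(E(J)\rel\partial E(J))$. This is the fundamental group of the space of long knots of type $J$. Suppose that the torus decomposition of $E(J)$ has $h$ hyperbolic pieces, $s$ pieces that are torus knot exteriors or cable spaces, and composing spaces with $r_1+1,\dots,r_t+1$ boundary tori. We set
\[
c(J)=2h+s+\sum_{l=1}^t(r_l-1).
\]
For the trivial knot, $G(J)=1$ and $c(J)=0$. For all other knots $c(J)\geqslant 1$.

\begin{theorem}[\cite{HM97,Bud10}]\label{thm:knots}
The group $G(J)$ is torsion free, and it has a subgroup of finite index isomorphic to $\Z^{2h+s}\times\prod_l PB_{r_l}$, where $PB_r$ is the pure braid group on $r$ strands.
\end{theorem}

Recall that $PB_r\cong\Z\times\PMod_{r+1}$ for $r\geqslant2$, and that $\PMod_n$ is an iterated extension of $n-3$ free groups and contains $\Z^{n-3}$ \cite{FM12}. Thus $\cd\PMod_n=n-3$. Also $G(J)$ contains $\Z^{c(J)}$, and $\cd G(J)=c(J)$ by Serre's theorem on subgroups of finite index.

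\subsection{Review on characteristic submanifolds}

Suppose that $\Gamma$ has no type I sphere, so that the pair $(E,B)$ has a characteristic submanifold $\Sigma$. Take the components of $\Sigma$ that are $I$-bundles over surfaces of negative Euler characteristic. Take also the closures of those components of $E\setminus\Sigma$ that meet $B$ and are not product regions between parallel annuli. Shrink these pieces slightly, so that they are disjoint from each other and from $A$. We call their union $Y$ the {\it core} of $E$. We use the theory of Jaco--Shalen and Johannson in the following form.

\begin{theorem}[{\cite[Chapter V]{JS79}, \cite{Joh79}}]\label{thm:jsj}
The core has the following properties.
\begin{enumerate}
\item $\Fr Y$ consists of annuli and tori that are incompressible in $E$.
\item Each component of $Y$ meets $B$, each component of $Y\cap B$ has negative Euler characteristic, and the closure of $\partial E\setminus Y$ consists of annuli.
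\item Each component $Y'$ of $Y$ is either an $I$-bundle with $\partial I$-bundle $Y'\cap B$, or is {\rm acylindrical}. The latter means that every $\pi_1$-injective map of a torus to $Y'$ is homotopic into a boundary torus, and every $\pi_1$-injective map of an annulus to $(Y',Y'\cap B)$ is homotopic as a map of pairs into $\Fr Y'$ or into $B$.
\item Every element of $\MCG(E,A)$ has a representative that preserves $Y$.
\end{enumerate}
\end{theorem}

\begin{lemma}[{\cite[Lemma 3.1]{HM97}}]\label{lem:rigid}
If $Y'$ is an acylindrical component, then $Y'\setminus\Fr Y'$ has a hyperbolic structure with totally geodesic boundary and with cusps along $\Fr Y'$. Its isometry group is finite and maps isomorphically onto $\MCG(Y',\Fr Y')$.
\end{lemma}

\section{Graphs without type I spheres}

In this section $\Gamma$ has no type I sphere. Let $X_1,\dots,X_r$ be the closures of the components of $E\setminus Y$, and let $k_i$ be the number of annuli in $\Fr X_i$.

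\begin{lemma}\label{lem:pieces}
\begin{enumerate}
\item Each $I$-bundle in $Y$ is a product $P_j\times I$, where $P_j$ is a planar surface with $n_j\geqslant3$ boundary circles.
\item Each $X_i$ is the exterior of a possibly trivial knot $J_i$, and the cores of the annuli of $\Fr X_i$ are meridians of $J_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A twisted $I$-bundle contains a vertical M\"obius band. Its boundary lies in $B$ and so bounds a disk in $N(\Gamma)$. This would give a projective plane in $S^3$. Hence the bundle is a product, and its base embeds in $B$.

(2) By Theorem \ref{thm:jsj}, $\partial X_i$ consists of tori. They all lie in the connected set $N(\Gamma)\cup Y$, which misses $\Int X_i$. Since each torus separates $S^3$, there is only one. If $k_i=0$, this torus is incompressible in $X_i$, so it bounds a solid torus on the other side. If $k_i\geqslant1$, it is a cyclic union of $2k_i$ annuli. A boundary circle of one of them is essential in the torus and bounds a disk in $N(\Gamma)$. Thus $S^3\setminus\Int X_i$ is a solid torus with this circle as a meridian.
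\end{proof}

Put
\[
a=\sum_{i:\,k_i\geqslant1}(k_i-1).
\]
The torus $\partial X_i$ meets $\partial E$ in $k_i$ annuli. Let $\gamma_{i,1},\dots,\gamma_{i,k_i}$ be their cores in cyclic order, and let $\tau_{i,l}$ be the Dehn twist of $\partial E$ along $\gamma_{i,l}$. By Theorem \ref{thm:jsj}(2), all the curves $\gamma_{i,l}$ are essential and pairwise non-isotopic in $\partial E$. Hence the $\tau_{i,l}$ form a basis of a free abelian subgroup of $\MCG(\partial E)$. We consider three families of diffeomorphisms of $E$.

\begin{itemize}
\item For $1\leqslant l<k_i$, let $t_{i,l}$ be the twist along the annulus of $\Fr X_i$ between $\gamma_{i,l}$ and $\gamma_{i,l+1}$, pushed slightly into $X_i$. We choose its direction so that it restricts to $\tau_{i,l}\tau_{i,l+1}^{-1}$ on $\partial E$. There are $a$ such twists.
\item The surjection $\MCG(P_j\rel\partial P_j)\to\PMod_{n_j}$ has a section, since its domain is $PB_{n_j-1}\times\Z^{n_j-1}$. We fix a section, and let $q\in\PMod_{n_j}$ act on $P_j\times I$ as $q\times\mathrm{id}$.
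\item The group $G(J_i)$ acts on $X_i$ with support outside a collar of $\partial X_i$.
\end{itemize}

Extend these maps by the identity. Distinct factors have disjoint supports, and all supports miss a neighborhood $U$ of $A$. We obtain a homomorphism
\begin{equation}\label{eq:Phi}
\Phi:\Z^a\times\prod_j\PMod_{n_j}\times\prod_iG(J_i)\longrightarrow\MCG(E\rel U)\longrightarrow K(\Gamma).
\end{equation}

\begin{theorem}\label{thm:product}
Let $\Gamma\subset S^3$ be a spatial graph that is not a knot and has no type I sphere. Then $\Phi$ is an isomorphism, so that
\[
K(\Gamma)\cong\Z^a\times\prod_j\PMod_{n_j}\times\prod_{i}G(J_i).
\]
\end{theorem}

\begin{proof}
{\it Surjectivity.} Represent an element of $K(\Gamma)$ by a map $f$ preserving $Y$. By Lemma \ref{lem:planar}, $f$ preserves each component of $Y\cap B$ and each of its boundary circles. Hence it preserves each component of $Y$.

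On an acylindrical component, $f$ is isotopic to an isometry by Lemma \ref{lem:rigid}. On a component of the geodesic boundary, this isometry is a conformal automorphism of a sphere with at least three punctures, and it fixes every puncture. So it is the identity there, and therefore everywhere. On $P_j\times I$, the map $f$ preserves both ends and is isotopic to $q_j\times\mathrm{id}$ \cite[Lemma 3.5]{Wal68}. Here $q_j$ preserves the orientation and each circle of $\partial P_j$. As the isotopy may rotate these circles, we can take $q_j$ in the image of our section. Extend these isotopies to $E$ and compose with the inverses of the $\Phi(q_j)$. We may then assume that $f$ is the identity on $Y$, so that it preserves each $X_i$.

Suppose $k_i\geqslant1$. After an isotopy relative to $Y$ and preserving $A$, the restriction of $f$ to $X_i\cap\partial E$ is $\prod_l\tau_{i,l}^{m_l}$ for some integers $m_l$. On $\partial X_i$ this is the $(\sum_l m_l)$-th power of the twist along a meridian of $J_i$. But $f$ preserves the kernel of $H_1(\partial X_i)\to H_1(X_i)$, which is generated by a longitude. Hence $\sum_l m_l=0$. After composing with a product of the $t_{i,l}$ and isotoping, we may therefore assume that $f$ is the identity on every $\partial X_i$. Then $f$ lies in the image of $\prod_iG(J_i)$.

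\smallskip
{\it Injectivity.} Suppose that $f=\Phi(z,(q_j),(g_i))$ is trivial. Then $f|_{\partial E}$ is isotopic to the identity. Cutting $\partial E$ along the $\gamma_{i,l}$ defines a homomorphism from their stabilizer to the mapping class group of the resulting punctured surface \cite[Proposition 3.20]{FM12}. On the component $P_j\times\{0\}$ it sends $f|_{\partial E}$ to $q_j$, so $q_j=1$. The elements $\tau_{i,l}\tau_{i,l+1}^{-1}$ are independent, so $z=0$.

Now $f$ is the identity on the connected set $\partial E\cup Y$. Since $\pi_1\Diff(\partial E)=1$ \cite{Gra73}, it is isotopic to the identity relative to $\partial E$. Hence it acts trivially on $\pi_1(E,x)$ for $x\in\partial E$, and consequently for every $x\in\partial E\cup Y$. Take $x\in\partial X_i$. The map $\pi_1(X_i,x)\to\pi_1(E,x)$ is injective by Theorem \ref{thm:jsj}(1), so $g_i$ acts trivially on $\pi_1(X_i,x)$. As $X_i$ is aspherical and $\partial X_i$ is connected, $g_i$ is homotopic to the identity relative to $\partial X_i$. In a Haken manifold such a homotopy can be replaced by an isotopy relative to the boundary \cite[Theorem 7.1]{Wal68}. Thus $g_i=1$.
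\end{proof}

\begin{definition}
For $\Gamma$ as in Theorem \ref{thm:product}, and for a knot $J$, we put
\[
\nu(\Gamma)=a+\sum_j(n_j-3)+\sum_ic(J_i),\qquad \nu(J)=c(J)-1.
\]
\end{definition}

\begin{corollary}\label{cor:block}
For $\Gamma$ as in Theorem \ref{thm:product}, the group $K(\Gamma)$ has cohomological dimension $\nu(\Gamma)$ and contains $\Z^{\nu(\Gamma)}$.
\end{corollary}

\begin{proof}
Each factor contains a free abelian group whose rank is its dimension, and $\cd$ is subadditive on products.
\end{proof}

\section{Type I spheres and cohomological dimension}

\begin{definition}
A {\it block} of $\Gamma$ is a subgraph that is maximal among the spatial graphs contained in $\Gamma$ that have no type I sphere. A block may be a knot. An edge of $\Gamma$ is a {\it bridge} if its meridian bounds a disk in $E$.
\end{definition}

The blocks and bridges are the pieces of the canonical decomposition in \cite{FMQS21}. We recover what we need of it below. Until Theorem \ref{thm:dimension}, we assume that $\Gamma$ has a type I sphere, and we write $K=K(\Gamma)$.

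\subsection{Systems of disks}

Let $A'$ be the union of the annuli of $A$ around the edges that are not bridges, and let $F$ be the closure of $\partial E\setminus A'$. Each bridge separates $\Gamma$, so the components of $F$ are planar. A {\it system} is a set $\sigma$ of isotopy classes of disjoint non-contractible simple closed curves in $F$ such that each of them bounds a disk in $E$ and the meridians of all bridges belong to $\sigma$. No such curve is parallel to $\partial F$. The systems form a poset $\Sys$ under inclusion, with chains of bounded length, and $K$ acts on it. The meridians of the bridges form a least element $\sigma_0$, which may be the empty set. So the realization $|\Sys|$ is contractible.

The curves of a system $\sigma$ bound disjoint disks in $E$, unique up to isotopy. Each disk extends to a type I sphere, and so it separates $E$. Thus the disks cut $E$ into irreducible {\it pieces} $W$, whose dual graph is a tree. Let $A_W=A'\cap W$, and let $F_W$ be the closure of $\partial W\setminus A_W$. The disks leave {\it scars} on $F_W$, and we mark their centers $p_1,\dots,p_{m_W}$.

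If $A_W=\emptyset$, then $W$ is a ball and $m_W\geqslant3$. Otherwise let $\Gamma_W$ be the union of the edges whose annuli form $A_W$. The complement of $W$ in $S^3$ is obtained from a regular neighborhood of a copy of $\Gamma_W$ by attaching balls along disks, so $W$ is an exterior of $\Gamma_W$. Since $\Gamma_W$ contains no bridge, no circle of $\partial F_W$ bounds a disk in $W$. In particular each component of $F_W$ has at least two boundary circles, and $\Gamma_W$ has no vertex of valency one.

We call $\sigma$ {\it complete} if $F_W$, with its marked points forgotten, is incompressible in $W$ for each piece that is not a ball. Maximal systems are complete, and so is any system containing a complete one. For a complete system the $\Gamma_W$ have no type I spheres. Conversely, a spatial graph contained in $\Gamma$ that has no type I sphere lies on one side of each of the spheres above, and hence in a single $\Gamma_W$. So the $\Gamma_W$ are exactly the blocks. A complete system is non-empty and the leaves of its dual tree are not balls, so there are at least two blocks and every $m_W$ is positive.

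For a piece $W$ and $0\leqslant m\leqslant m_W$ we define a group and a complex.
\begin{itemize}
\item $H_m(W)$ is $\pi_0$ of the group of orientation-preserving diffeomorphisms of $(W,A_W)$ that preserve each circle of $\partial A_W$ and fix $p_1,\dots,p_m$.
\item The vertices of $L_m(W)$ are the isotopy classes of simple closed curves in $F_W\setminus\{p_1,\dots,p_m\}$ that bound a disk in $W$, but do not bound a disk in $F_W$ containing fewer than two of these points. Its simplices are the collections that can be realized disjointly.
\end{itemize}
We omit the subscript when $m=m_W$. A curve in $F_W$ missing the scars bounds a disk in $W$ if and only if it bounds one in $E$. Hence the systems strictly containing $\sigma$ correspond to the simplices of the join of the $L(W)$. If $W$ is a ball, then $H(W)=\PMod_{m_W}$.

\begin{lemma}\label{lem:stabilizer}
The stabilizer $K_\sigma$ of a system with $e$ curves fits into an exact sequence
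\[
1\to\Z^e\to K_\sigma\to\prod_WH(W)\to1,
\]
where $\Z^e$ is generated by the twists along the disks of $\sigma$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:planar}, $K_\sigma$ preserves each curve of $\sigma$ and each of its sides. The space of multicurves in $F$ isotopic to $\sigma$ is contractible \cite{Gra73}, and so is the space of disjoint disks in $E$ with given boundary \cite{Hat76,Hat83}. Up to homotopy, preserving the annulus of a bridge is the same as preserving its core. Hence $K_\sigma=\pi_0\mathcal D$, where $\mathcal D$ consists of the orientation-preserving diffeomorphisms of $(E,A')$ that preserve each circle of $\partial A'$ and each disk.

Let $\mathcal D'$ be the analogous group for the disjoint union of the pieces, with each scar preserved. Shrinking the scars to their centers gives $\pi_0\mathcal D'=\prod_WH(W)$. Comparing the restrictions to the two scars of each disk gives a fibration $\mathcal D'\to\Diff_+(D^2)^e\simeq(S^1)^e$, whose fiber is homotopy equivalent to $\mathcal D$. Its homotopy sequence is the one in the statement, apart from injectivity on the left. That holds because the disk twists restrict to independent Dehn twists of $\partial E$.
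\end{proof}

\subsection{Forgetting a marked point}

Fix a piece $W$ that is not a ball, and drop it from the notation. Let $Z_m$ be the set of vertices of $L_m$ that bound a disk in $F_W$ containing $p_m$ and exactly one of $p_1,\dots,p_{m-1}$. No two of them are adjacent. The next lemma adapts an argument of Harer \cite{Har86} for curve complexes.

\begin{lemma}\label{lem:forget}
For $m\geqslant1$, the $H_m$-equivariant simplicial map $L_m\to Z_m*L_{m-1}$ that is the identity on $Z_m$ and forgets $p_m$ on the other vertices is a homotopy equivalence.
\end{lemma}

\begin{proof}
We use a theorem of Kent, Leininger and Schleimer \cite[Section 7]{KLS09}. Consider the map of curve complexes that forgets a marked point, defined on the subcomplex spanned by the curves that remain essential and non-peripheral. Their theorem says that the preimage of every point is a tree. (If the target surface is a sphere with at most three punctures, both complexes are empty.) We apply it to the component of $F_W\setminus\{p_1,\dots,p_{m-1}\}$ containing $p_m$, regarding boundary circles as punctures. The other components contribute a join factor on which the map is the identity.

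The full subcomplex $L'\subset L_m$ on the vertices outside $Z_m$ is the whole preimage of $L_{m-1}$. So $L'\to L_{m-1}$ is a simplicial map with contractible point preimages, and is a homotopy equivalence. The link of each $z\in Z_m$ lies in $L'$ and maps isomorphically onto $L_{m-1}$, as one sees by collapsing the disk bounded by $z$ to a marked point. Thus $L_m$ and $Z_m*L_{m-1}$ are obtained from $L'$ and $L_{m-1}$ by attaching corresponding cones.
\end{proof}

\begin{lemma}\label{lem:contractible}
If $F_W$ is compressible in $W$, then every $L_m$ is contractible.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:forget} it suffices to treat $L_0$, where the surgery argument of \cite[Theorem 5.3]{McC91} and \cite[Theorem 4.2]{Cho08} applies. We recall it. Fix a compressing disk $D$ for $F_W$, and let $\varphi$ be a simplicial map from a triangulated sphere to $L_0$. For each vertex $x$ choose a disk $D_x$, transverse to $D$ and with boundary in the class $\varphi(x)$, so that adjacent vertices have disjoint disks. One may take parallel copies of geodesics as boundaries and span them by least area disks \cite{MY82}.

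Among all subdisks of $D$ cut off by an arc or circle of some $D\cap D_x$, choose one that is minimal under inclusion. Its interior misses that $D_x$, and it misses $D_y$ for every $y$ adjacent to $x$. Surgery on $D_x$ along it gives at least one disk with non-contractible boundary in $F_W$. Replacing $D_x$ by this disk changes $\varphi$ to a contiguous map and reduces the total number of components of intersection with $D$. Eventually the image of $\varphi$ lies in the star of $\partial D$.
\end{proof}

For a group $H$ acting on a simplicial complex $L$, we use equivariant cohomology to define
\[
\delta(H,L)=\sup\{\,j\mid \mathrm H^j_H(cL,L;M)\neq0\text{ for some $H$-module }M\,\}.
\]
Thus $\delta(H,\emptyset)=\cd H$. An equivariant map $L\to L'$ that is an ordinary homotopy equivalence does not change $\delta$.

\begin{lemma}\label{lem:delta}
Let $1\to N\to H\to Q\to1$ be exact, let $H$ act on $L$, and let $Q$ act on $L'$. Then $\delta(H,L*L')\leqslant\delta(N,L)+\delta(Q,L')$.
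\end{lemma}

\begin{proof}
The chain complex of $(c(L*L'),L*L')$ is the tensor product of those of $(cL,L)$ and $(cL',L')$, and $N$ acts trivially on the second factor. So there is a Hochschild--Serre spectral sequence
\[
\mathrm H^p_Q\bigl(cL',L';\mathrm H^q_N(cL,L;M)\bigr)\Longrightarrow \mathrm H^{p+q}_H\bigl(c(L*L'),L*L';M\bigr).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:estimate}
Let $W$ be a piece of a complete system that is not a ball, and let $1\leqslant m\leqslant m_W$.
\begin{enumerate}
\item We have $\delta(H_m,L_m)\leqslant\nu(\Gamma_W)+m$.
\item The mapping class group of $W$ relative to $A_W$ and the scars has an abelian subgroup whose image in $H(W)$ has rank $\nu(\Gamma_W)+m_W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ be the component of $F_W\setminus\{p_1,\dots,p_{m-1}\}$ containing $p_m$, and put $\pi=\pi_1(S,p_m)$, a non-trivial free group. Unless $m=1$ and $\Gamma_W$ is a knot, evaluation at $p_m$ gives a Birman exact sequence
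\begin{equation}\label{eq:birman}
1\to\pi\to H_m\to H_{m-1}\to1.
\end{equation}
Indeed, $\partial W\setminus\{p_1,\dots,p_{m-1}\}$ then has negative Euler characteristic and $S$ is $\pi_1$-injective in it, so point pushing is already injective on the boundary \cite[Theorem 4.6]{FM12}.

(1) Let $m=1$. Then $L_1$ is empty, because $F_W$ is incompressible. If $\Gamma_W$ is not a knot, then $H_0=K(\Gamma_W)$, since a vertex of $\Gamma$ that has valency two in $\Gamma_W$ only subdivides the annulus of an edge. Hence $\cd H_1\leqslant\nu(\Gamma_W)+1$ by \eqref{eq:birman} and Corollary \ref{cor:block}.

If $\Gamma_W$ is a knot $J$, restrict diffeomorphisms to the torus $\partial W$. The group of orientation-preserving diffeomorphisms of $(\partial W,A_W)$ preserving $p_1$ and each circle of $\partial A_W$ has contractible components, indexed by the powers of the meridional twist. Only the identity component extends over $W$, because the longitude must be preserved. Hence $G(J)\to H_1$ is an isomorphism, and $\cd H_1=c(J)=\nu(J)+1$.

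For $m\geqslant2$, Lemmas \ref{lem:forget} and \ref{lem:delta} give
\[
\delta(H_m,L_m)\leqslant\delta(\pi,Z_m)+\delta(H_{m-1},L_{m-1}),
\]
so it is enough to show that $\delta(\pi,Z_m)\leqslant1$. An element of $Z_m$ surrounds an arc from $p_m$ to a puncture $p_l$ of $S$. Pushing $p_m$ along such arcs shows that there is one $\pi$-orbit for each puncture. An element of $\pi$ that fixes the curve preserves the homotopy class of the arc, so it is a power of the loop that follows the arc and encircles $p_l$. That loop acts as a Dehn twist along the curve, and so it generates the stabilizer.

Let $\bar S$ be the compact surface obtained by replacing each puncture of $S$ by a boundary circle, and let $C$ be the union of the new circles. We have shown that the Borel construction of $(cZ_m,Z_m)$ is homotopy equivalent to $(\bar S,C)$. Since $\bar S$ has boundary circles outside $C$, it collapses onto a graph containing $C$. So the cohomology of $(\bar S,C)$ with any local coefficients vanishes above degree one.

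(2) Suppose that $\Gamma_W$ is not a knot. By \eqref{eq:Phi}, the subgroup $\Z^{\nu(\Gamma_W)}$ of $H_0$ lifts to mapping classes relative to a neighborhood $U$ of $A_W$. We may move the marked points onto disjoint circles in $U\cap F_W$ parallel to $\partial F_W$, one point on each circle. Let $u_l$ be the twist along the annulus that cuts off a thin neighborhood of the circle through $p_l$, containing its scar. The $u_l$ commute with each other and with the lifted subgroup. The image of $u_l$ in $H_l$ is the push of $p_l$ around its circle, an element of infinite order in the kernel of $H_l\to H_{l-1}$. So the rank of the image increases by one at each step, and it reaches $\nu(\Gamma_W)+m_W$.

If $\Gamma_W$ is a knot $J$, start instead with $\Z^{c(J)}\subset G(J)\cong H_1$, supported in $\Int W$, and add $u_2,\dots,u_{m_W}$.
\end{proof}

\subsection{The dimension formula}

\begin{theorem}\label{thm:dimension}
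Let $\Gamma\subset S^3$ be any spatial graph that is not a knot. Let $\Gamma_1,\dots,\Gamma_b$ be its blocks, and put
\[
n=3(b-1)+\sum_{i=1}^b\nu(\Gamma_i).
\]
Then $K(\Gamma)$ is torsion free, it contains $\Z^n$, and
\[
\cd K(\Gamma)=\vcd\MCG(S^3,\Gamma)=n.
\]
\end{theorem}

\begin{proof}
By Corollary \ref{cor:block} we may assume that $\Gamma$ has a type I sphere. Consider a complete system with $e$ curves and $\beta$ ball pieces. Its dual graph is a tree, so $e=b+\beta-1$ and $\sum_Wm_W=2e$. Therefore
\begin{equation}\label{eq:count}
e+\sum_{W\text{ a ball}}(m_W-3)+\sum_{W\text{ not a ball}}\bigl(\nu(\Gamma_W)+m_W\bigr)=3e-3\beta+\sum_i\nu(\Gamma_i)=n.
\end{equation}

\smallskip
\noindent{\it Step} 1: {\it The poset $\Sys^c$ of complete systems is contractible.}
Build $|\Sys|$ from $|\Sys^c|$ by adding the incomplete systems in order of decreasing cardinality. Adding $\sigma$ attaches a cone on $|\Sys_{>\sigma}|$, which is the join of the $L(W)$ over the pieces of $\sigma$. One factor is contractible by Lemma \ref{lem:contractible}, and so is the join. Hence $|\Sys^c|\simeq|\Sys|$ is contractible, and $\mathrm H^*(K;M)=\mathrm H^*_K(|\Sys^c|;M)$ for every $K$-module $M$.

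\smallskip
\noindent{\it Step} 2: {\it A filtration of $\Sys^c$.}
For a complete system $\rho$, let $s(\rho)$ be the total number of marked points on the pieces that are not balls. Let $L_\rho$ be the join of the $L(W)$ over those pieces, and let $L'_\rho$ be the join over the balls. A system containing $\rho$ has the form $\rho\cup\alpha\cup\alpha'$, where $\alpha$ and $\alpha'$ are possibly empty simplices of $L_\rho$ and $L'_\rho$. Since $\rho$ is complete, each curve of $\alpha$ bounds a disk in some $F_W$, and an outermost one replaces at least two marked points by one. Hence
\begin{equation}\label{eq:monotone}
s(\rho\cup\alpha\cup\alpha')\leqslant s(\rho),\quad\text{with equality if and only if }\alpha=\emptyset.
\end{equation}
The subposets $\Sys^t=\{\sigma\in\Sys^c\mid s(\sigma)\leqslant t\}$ form a finite $K$-invariant filtration with $\Sys^0=\emptyset$.

Call a complete system {\it reduced} if none of its curves outside $\sigma_0$ has ball pieces on both sides. Deleting all such curves from a complete system $\sigma$ gives a reduced system with the same value of $s$. By \eqref{eq:monotone}, it is the only reduced system in $\sigma$ with that value. A chain in $\Sys^t$ fails to lie in $\Sys^{t-1}$ exactly when its least element has $s=t$. Such a chain therefore lies in $\Sys_{\geqslant\rho}$ for exactly one reduced $\rho$ with $s(\rho)=t$. So the chain complex of $(|\Sys^t|,|\Sys^{t-1}|)$ is the direct sum, over these $\rho$, of the chain complexes of the pairs
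\[
\bigl(|\Sys_{\geqslant\rho}|,\,|\Sys_{\geqslant\rho}\cap\Sys^{t-1}|\bigr)\cong(cL_\rho,L_\rho)\times cL'_\rho .
\]
The last factor is contractible, so Shapiro's lemma gives
\begin{equation}\label{eq:shapiro}
\mathrm H^j_K\bigl(|\Sys^t|,|\Sys^{t-1}|;M\bigr)\cong\prod_\rho \mathrm H^j_{K_\rho}(cL_\rho,L_\rho;M),
\end{equation}
with one $\rho$ from each $K$-orbit.

\smallskip
\noindent{\it Step} 3: {\it The upper bound.}
Apply Lemma \ref{lem:delta} first to the sequence of Lemma \ref{lem:stabilizer}, with $L=\emptyset$, and then to the factors of $\prod_WH(W)$. We get
\[
\delta(K_\rho,L_\rho)\leqslant e+\sum_{W\text{ a ball}}\cd H(W)+\sum_{W\text{ not a ball}}\delta\bigl(H(W),L(W)\bigr).
\]
By Lemma \ref{lem:estimate}(1) and \eqref{eq:count}, the right side is at most $n$. So the groups \eqref{eq:shapiro} vanish for $j>n$. By induction on $t$ and Step 1, $\mathrm H^j(K;M)=0$ for all $j>n$ and all $M$. Thus $\cd K\leqslant n$, and in particular $K$ is torsion free.

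\smallskip
\noindent{\it Step} 4: {\it The lower bound.}
Fix a complete system. On each piece that is not a ball, take the abelian group of Lemma \ref{lem:estimate}(2). On each ball, take the twists along $m_W-3$ disjoint disks whose boundaries form a pants decomposition of the marked sphere. Extend all these classes to $E$ by the identity, and add the $e$ twists along the disks of the system. Together they generate an abelian subgroup of $K$, whose rank is $n$ by Lemma \ref{lem:stabilizer} and \eqref{eq:count}. Hence $K$ contains $\Z^n$ and $\cd K=n$. Finally, $K$ has finite index in $\MCG(S^3,\Gamma)$.
\end{proof}

\begin{corollary}
Let $\Gamma\subset S^3$ be a spatial graph that is not a knot.
\begin{enumerate}
\item Every finite subgroup of $\MCG_+(S^3,\Gamma)$ maps injectively to $\TSG_+(S^3,\Gamma)$.
\item If $\Gamma$ has $b$ blocks, then $K(\Gamma)$ has cohomological dimension at least $2b-3$, with equality exactly when all blocks are trivial knots.
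\item $K(\Gamma)$ is trivial if and only if $\Gamma$ has no type I sphere, every $J_i$ is trivial, every $k_i$ is $1$, and every $n_j$ is $3$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) holds because $K(\Gamma)$ is torsion free. For (2), $\nu$ is $-1$ on the trivial knot and non-negative on every other block. A type I sphere forces $b\geqslant2$, so (3) follows from (2) and Theorem \ref{thm:product}.
\end{proof}

Part (3) is the criterion of \cite[Theorem 2.5]{CK13}, expressed in terms of the core.

\section{Orientation-reversing classes and plane graphs}

The kernel of $\MCG(S^3,\Gamma)\to\TSG(S^3,\Gamma)$ is $\MCG(S^3\rel\Gamma)$, and it contains $K(\Gamma)$ with index at most two. By Jiang and Wang \cite{JW00}, index two forces $\Gamma$ to be planar as an abstract graph. Under the assumption $K(\Gamma)=1$, Cho and Koda showed that the index is two exactly when $\Gamma$ is a {\it plane graph}, that is, lies on a sphere in $S^3$. We remove the conditions on spheres of types I, II and III from that assumption, using their realization result.

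\begin{proposition}[{\cite[Proposition 3.1 and the proof of Theorem 3.2]{CK13}}]\label{prop:involution}
If $\Gamma$ is not a knot and $\MCG(S^3\rel\Gamma)$ contains an orientation-reversing element of order two, then $\Gamma$ is a plane graph.
\end{proposition}

\begin{theorem}\label{thm:plane}
Let $\Gamma\subset S^3$ be a spatial graph that is not a knot and has atoroidal exterior. If $\Gamma$ is a plane graph, then $\MCG(S^3\rel\Gamma)\cong K(\Gamma)\rtimes\Z/2\Z$. Otherwise $\MCG(S^3\rel\Gamma)=K(\Gamma)$.
\end{theorem}

\begin{proof}
For a plane graph, the reflection in the sphere gives the splitting. Conversely, let $h\in\MCG(S^3\rel\Gamma)$ reverse orientation. We show that $\Gamma$ is a plane graph. As $\partial E$ has genus at least two, $E$ contains no incompressible torus at all.

\smallskip
\noindent{\it Case} 1: $\Gamma$ has no type I sphere. All the $J_i$ are trivial, so $K(\Gamma)=\Z^a\times\prod_j\PMod_{n_j}$. By Theorem \ref{thm:jsj}(4) and Lemma \ref{lem:planar}, $h$ preserves each curve $\gamma_{i,l}$, each surface $P_j\times\{0\}$, and each boundary circle of that surface. After multiplying $h$ by an element of $\prod_j\PMod_{n_j}$, we may assume that on each punctured sphere $P_j\times\{0\}$ it induces the class of a reflection fixing all punctures. Then $h^2\in\Z^a$, so its restriction $\tau$ to $\partial E$ is a product of powers of the $\tau_{i,l}$. Since $h$ reverses the orientation of $\partial E$, it conjugates $\tau$ to $\tau^{-1}$. It also commutes with $\tau$. Hence $\tau=1$, and so $h^2=1$. Proposition \ref{prop:involution} applies.

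\smallskip
\noindent{\it Case} 2: $\Gamma$ has a type I sphere. The exterior of each block is $\pi_1$-injective in $E$, so it contains no incompressible torus. Thus a block that is a knot is trivial. Every other block is fixed pointwise by $h$, and is a plane graph by Case 1. Now $\Gamma$ is an iterated vertex sum of its blocks and bridges. A vertex sum is determined up to homeomorphism by the summands and the chosen vertices \cite[Section 4]{FMQS21}, and a vertex sum of plane graphs can be formed within a sphere. So $\Gamma$ is a plane graph.
\end{proof}

\begin{remark}
Atoroidality cannot be dropped. Tie a figure-eight knot in one edge of a plane $\theta$-curve. The result is not a plane graph, but an orientation-reversing homeomorphism fixes it pointwise, because that knot is positive amphicheiral.
\end{remark}

\section{Examples}

The data in Theorems \ref{thm:product} and \ref{thm:dimension} are often visible directly.

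\begin{proposition}
\begin{enumerate}
\item Let $\Gamma$ be obtained from the plane graph with two vertices joined by $m\geqslant3$ edges by tying a possibly trivial knot $J_i$ in the $i$-th edge. Then
\[
K(\Gamma)\cong\PMod_m\times G(J_1)\times\dots\times G(J_m).
\]
\item If $\Gamma$ is trivalent, has no type I sphere and has atoroidal exterior, then $K(\Gamma)\cong\Z^a$.
\item Suppose that $\Gamma$ has $b\geqslant2$ blocks, all of them knots. Then $\vcd\MCG(S^3,\Gamma)$ equals $2b-3$ if they are all trivial, $3b-3$ if they are all non-trivial torus knots, and $4b-3$ if they are all hyperbolic.
\end{enumerate}
\end{proposition}

\begin{proof}
In (1), the core is $P\times I$ for an $m$-holed sphere $P$, and $X_i=E(J_i)$ with $k_i=1$. In (2), $B$ consists of pairs of pants, so every $n_j$ is $3$, and every $J_i$ is trivial. In (3), $\nu$ takes the values $-1$, $0$ and $1$ on the three kinds of knots.
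\end{proof}

For two trivial knots, (3) gives dimension one. This agrees with the virtually cyclic groups found for the plane handcuff graph and the plane bouquet of two circles in \cite[Section 4]{CK13}.

\end{document}
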